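\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{On spheres of negative square in rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{SW}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}

\begin{document}

\begin{abstract}
Dorfmeister, Li and Wu determined the classes of square $-4$ in rational
surfaces which contain embedded spheres. We solve this problem for squares
$-5$ and $-6$, both smoothly and symplectically. We also show that, for any
fixed negative square, only finitely many classes occur up to diffeomorphism
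outside an explicit family.
\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding which homology classes of a rational surface contain
an embedded two-sphere goes back to Kervaire and Milnor~\cite{KerMil} and to
Wall~\cite{Wall}. For classes of square at least $-1$, gauge theory has
answered it completely, see~\cite{Kuga}, \cite{LiLi}. More negative classes
have proved harder. Small negative squares are understood on the plane blown
up at most nine times~\cite{LiLiNeg}. With no restriction on the number of
blow-ups, the best result so far is due to Dorfmeister, Li and
Wu~\cite[Theorem~1.8]{DLW}, who treat square $-4$.

Let $X_n=\CP\# n\mCP$ with $n\geq 3$, and let $H,E_1,\dots,E_n$ be the usual
basis of its homology. We write $(a;b_1,\dots,b_n)$ for $aH-\sum b_iE_i$,
using exponents for repeated entries and dropping final zeros, and we call $a$
the degree. Two classes are \emph{equivalent} if an orientation-preserving
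diffeomorphism carries one to the other. We prove the following:

\begin{theorem}
\label{thm:Smooth}
A class of square $-5$ in $X_n$ is represented by a smoothly embedded sphere
if and only if it is equivalent to one of
$$(0;2,1),\quad (0;1^5),\quad (1;2,1,1),\quad (1;1^6),\quad
(3t;t^9,2,1)\ \ (t\geq 2),$$
\begin{equation}
\label{eq:Five}
(16;6,5^9),\qquad (18;6^8,5,4).
\end{equation}
A class of square $-6$ is so represented if and only if it is equivalent to
one of these with an entry $1$ appended, or to one of
\begin{equation}
\label{eq:Six}
\begin{gathered}
(10;4,3^{10}),\qquad (12;4^8,3,3,2),\\
(22;7^{10}),\qquad (24;8^7,7,7,6),\qquad (30;10^8,9,5).
\end{gathered}
\end{equation}
\end{theorem}

We call the seven classes in~\eqref{eq:Five} and~\eqref{eq:Six}
\emph{sporadic}. Most of the work lies in constructing spheres in them. We
find these spheres in rational blow-downs of larger rational surfaces.

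It is suggested in~\cite[Speculation~1.10]{DLW} that a class of positive area
contains a connected symplectic surface whenever it contains a smooth one of
the genus prescribed by the adjunction formula. For spheres in rational
surfaces, this is verified there down to square $-4$. Our spheres are
symplectic, and we obtain:

\begin{theorem}
\label{thm:Symp}
Let $\omega$ be a symplectic form on $X_n$, and let $A$ be a class of square
$-m<0$. Suppose that $m\leq 6$ or $n\leq 9$. Then $A$ is represented by an
embedded $\omega$-symplectic sphere if and only if $\omega(A)>0$,
$K_\omega\cdot A=m-2$, and $A$ is represented by a smoothly embedded sphere.
\end{theorem}

The shape of the list in Theorem~\ref{thm:Smooth} persists for every square.
By a \emph{Halphen class} we mean one of the form $(3t;t^9,b_{10},\dots,b_n)$
with $t\geq 1$ and all $b_i\geq 0$.

\begin{theorem}
\label{thm:Finite}
A class of square $-m<0$ in $X_n$ which is represented by a connected smoothly
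embedded surface of genus $g$ is equivalent either to a Halphen class, or to a
class of degree $0\leq a\leq 3(m+2g-1)^2$. A Halphen class of negative square
is represented by an embedded sphere in $X_{n'}$ for some $n'\geq n$ if and
only if $b_i\geq 2$ for some $i\geq 10$.
\end{theorem}

Since $\sum b_i^2=a^2+m$, the classes of bounded degree form a finite list, up
to signs and order, which does not depend on $n$. We do not determine which of
them contain spheres when $m\geq 7$, and the speculation of~\cite{DLW} remains
open in that range for $n\geq 10$.

The arithmetic behind these lists is Noether's method. For complex curves it
was carried out by Kumar and Murthy~\cite{KumarMurthy}, Iitaka~\cite{Iitaka}
and Matsuda~\cite{Matsuda}; the last two obtain degree bounds and tables of
numerical types. We claim no novelty for the sporadic classes as numerical
types.

\section{Seiberg--Witten theory}

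We collect here what we need about smooth and symplectic surfaces in $X_n$.
Homology and cohomology are identified throughout, and $K=-3H+\sum E_i$.

For a characteristic class $L$, the Seiberg--Witten moduli space has formal
dimension $d(L)=(L^2-K^2)/4$. As $b_2^+=1$ there are two chambers, reached by
perturbing the equations by a large positive or negative multiple of the
self-dual harmonic form. The manifold $X_n$ has metrics of positive scalar
curvature with period point arbitrarily near $H$. By the wall-crossing
formula~\cite{KM}, \cite{LiLiuWall}, the invariant in one of the two chambers
is therefore given, when $d(L)\geq 0$, by
\begin{equation}
\label{eq:SW}
\SW(L)=\begin{cases}\pm1&\text{if } L\cdot H>0,\\ 0&\text{if } L\cdot H<0.
\end{cases}
\end{equation}

Suppose that a connected surface of genus $g$ represents a class $A$ of square
$-m<0$. If $d(L)\geq 0$ and $L\cdot A\geq m+2g$, then $d(L+2A)\geq 0$ and
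\begin{equation}
\label{eq:Relation}
\SW(L+2A)=\pm\SW(L).
\end{equation}
This is due to Fintushel and Stern~\cite{FSthom} for $g=0$, and to Ozsv\'ath
and Szab\'o~\cite[Theorem~1.3]{OSthom} in general. When $b_2^+=1$ it holds in
any common chamber for the two classes having a period point orthogonal to
$A$, and so in ours. Wall-crossing on a rational surface is also combined with
this relation in~\cite{OSpark}. The next lemma is a form of the symplectic
genus bound of~\cite{LiLi}.

\begin{lemma}
\label{lem:Adj}
If $A=(a;b_1,\dots,b_n)$ is as above and $|a|\geq 2$, then
$$\sum|b_i|-3|a|\leq m+2g-2.$$
\end{lemma}

\begin{proof}
We may assume $a\geq 2$. Choose $L=-3H+\sum\pm E_i$ so that $L\cdot A$ is the
left-hand side. Then $d(L)=0$ and $L\cdot A\equiv m\pmod 2$. If the inequality
fails, \eqref{eq:Relation} applies. But $L\cdot H=-3$ and
$(L+2A)\cdot H=2a-3>0$, contradicting~\eqref{eq:SW}.
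\end{proof}

\subsection{Symplectic forms}

Permutations of the $E_i$, changes of sign of the basis elements, and the
reflection in $H-E_1-E_2-E_3$ are induced by diffeomorphisms~\cite{Wall}. The
permutations and the reflection fix $K$, and classes related by the group they
generate are called \emph{Cremona equivalent}. The reflection changes the
degree $a$ to $2a-b_1-b_2-b_3$. A class is \emph{reduced} if
$$b_1\geq\dots\geq b_n\geq 0\qquad\text{and}\qquad a\geq b_1+b_2+b_3.$$
A class $E$ is \emph{exceptional} if it contains a smooth sphere and
$E^2=K\cdot E=-1$. We use three known results.

(A) A closed symplectic four-manifold with $b_2^+=1$, $b_1=0$ and
$K_\omega\cdot[\omega]<0$ is a rational surface~\cite{Liu}.

(B) Every symplectic form on $X_n$ is carried by a diffeomorphism to one with
canonical class $K$ and reduced cohomology class. The classes of forms with
canonical class $K$ make up the cone $\cC$ of classes of positive square which
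are positive on $H$ and on all exceptional classes. Any two such forms are
deformation equivalent, after a diffeomorphism acting trivially on homology.
See~\cite{LiLiu}, \cite{KK}.

(C) Call a collection of embedded surfaces without triple points an
\emph{$\omega$-configuration} if they are all holomorphic for one
$\omega$-compatible almost complex structure. If $\omega'$ is deformation
equivalent to $\omega$ and has positive integral on each of the surfaces, then
the collection is smoothly isotopic to an
$\omega'$-configuration~\cite[Theorem~1.3]{DLW}.

\subsection{Rational blow-downs}

Let $Y$ be one of the manifolds $X_{n'}$, with a form $\omega_0$ of canonical
class $K$. Suppose that it contains a configuration of spheres
$S,C,R_1,\dots,R_{p-2}$, in which $C,R_1,\dots,R_{p-2}$ form a chain with
$C^2=-p-2$ and $R_j^2=-2$, and $S$ is disjoint from the chain. Let $X$ be the
rational blow-down of $Y$ along the chain~\cite{FSblow}. Thus a neighborhood
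of the chain is replaced by a rational ball with second cohomology $\Z/p$. By
Symington~\cite{Sym}, $X$ has a symplectic form which agrees with $\omega_0$
away from that neighborhood. In particular $S$ is a symplectic sphere in $X$.

Let $\Gamma\subset H_2(Y;\Z)$ be the orthogonal complement of the chain. Its
elements are carried by the exterior of the chain, so modulo torsion
\begin{equation}
\label{eq:Index}
p\,H_2(X;\Z)\subset\Gamma\subset H_2(X;\Z).
\end{equation}
The symplectic and canonical classes of $X$ are the orthogonal projections of
those of $Y$. Explicitly, $K_X=K+\Delta$, where
$$p\Delta=(p-1)C+(p-2)R_1+\dots+R_{p-2}.$$

Every cohomology class on the exterior extends over the neighborhood of the
chain. Hence each $v\in H_2(X;\Z)$ is the projection of some $u\in H_2(Y;\Z)$,
and $\Delta\cdot u=K_X\cdot v-K\cdot u$ is an integer. It follows that, for
$p$ even and $D\in\Gamma$,
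\begin{equation}
\label{eq:Parity}
D\equiv p\Delta\pmod 2\quad\Longrightarrow\quad
D\cdot v\text{ is even for all } v\in H_2(X;\Z).
\end{equation}

Call a class of $Y$ \emph{admissible} if it lies in the closure of $\cC$ and
is non-negative on $S$, $C$ and all the $R_j$.

\begin{lemma}
\label{lem:Rational}
Suppose that $2K+S+C$ is admissible, and that some admissible $\xi$ has
$(K+\Delta)\cdot\xi<0$. Then $X$ is a rational surface, and $S\cdot E\geq 2$
for every class $E$ of $X$ which is exceptional with respect to $K_X$.
\end{lemma}

\begin{proof}
If $\eta$ is admissible and $\epsilon>0$, then $\eta+\epsilon[\omega_0]$ lies
in $\cC$ and is positive on all the spheres. By (B) and (C), it is the class
of a form with canonical class $K$ for which the spheres are still a
configuration. The smooth manifold $X$ does not depend on the form, since
diffeomorphisms of the lens space extend over the rational ball~\cite{FSblow}.
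Thus the projection of $\eta$ is a limit of classes of symplectic forms on $X$
with canonical class $K_X$.

Taking $\eta=\xi$, we see from (A) that $X$ is rational. Taking $\eta=2K+S+C$,
whose projection is $2K_X+S$, we see from (B) that $(2K_X+S)\cdot E\geq 0$.
\end{proof}

\section{The reduced classes}

Let $A$ have square $-m<0$. Among the classes equivalent to $A$ with $a\geq 0$
and $b_1\geq\dots\geq b_n\geq 0$, choose one of least degree. Then
$|2a-b_1-b_2-b_3|\geq a$, so either the class is reduced or
$b_1+b_2+b_3\geq 3a$. In the second case $a^2+m=\sum b_i^2\geq 3a^2$, that is,
\begin{equation}
\label{eq:Small}
2a^2\leq m.
\end{equation}

For a reduced class, put $s=b_3$ and $\kappa=K\cdot A$, and write
$$b_1=s+x,\qquad b_2=s+y,\qquad a=3s+x+y+z,$$
where $x\geq y\geq 0$ and $z\geq 0$. The numbers
$$h=2x+2y+3z,\quad q=(x+y+z)^2-x^2-y^2,\quad T=\sum_{i>3}b_i(s-b_i)$$
are non-negative. Expanding $K\cdot A$ and $A\cdot(A+sK)$ gives
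\begin{equation}
\label{eq:Noether}
\sum_{i>3}b_i=6s+\kappa+h,\qquad T=s(\kappa-h)-m-q.
\end{equation}
These identities hold whatever the sign of $m$. When $m>0$, the second gives
$s\geq 1$ and $\kappa>h$, and then the first gives $n\geq 10$. Also $a\geq 3$,
so Lemma~\ref{lem:Adj} says that $\kappa\leq m+2g-2$ if $A$ contains a surface
of genus $g$.

\begin{prop}
\label{prop:List}
A reduced class with $0<m\leq 6$ and $\kappa\leq m-2$ is obtained by appending
ones, possibly none, to a sporadic class or to $(3t;t^9,2)$ with $t\geq 2$.
\end{prop}

\begin{proof}
By~\eqref{eq:Noether} we have $s\kappa\geq m>\kappa$, so $s\geq 2$. Deleting
an entry $1$ leaves the class reduced and lowers both $m$ and $\kappa$ by one.
Delete them all. We still have $s\kappa\geq m\geq\kappa+2$, so
$1\leq\kappa\leq 4$ and $h<\kappa$. Note that $\kappa\equiv m\pmod 2$, so
$m=\kappa+2$ if $\kappa\geq 3$. The triple $(x,y,z)$ is $(0,0,0)$, $(1,0,0)$
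or $(0,0,1)$, and $(h,q)$ is accordingly $(0,0)$, $(2,0)$ or $(3,1)$.

Let $r$ be the number of entries with $2\leq b_i<s$, and let $\sigma$ be their
sum. Then $\sigma\equiv\kappa+h\pmod s$. Each of them contributes at least
$s-1$ to $T$, and $T<(\kappa-h)(s-1)$. Therefore $r<\kappa-h$. In each case
below, the number of entries equal to $s$ is read off from the first identity
in~\eqref{eq:Noether}.

If $r=0$, then $s$ divides $\kappa+h$ and $s(\kappa-h)=m+q$. The solutions
$(h,\kappa,s)$ are $(0,2,2)$, $(2,3,5)$, $(2,4,3)$ and $(3,4,7)$. They give
$(6;2^{10})$, $(16;6,5^9)$, $(10;4,3^{10})$ and $(22;7^{10})$.

If $r=1$, call the entry $b$. When $h=0$, the congruence forces $b=\kappa$,
and then $m=\kappa^2$. So $\kappa=2$ and the class is $(3s;s^9,2)$. Otherwise
$h=2$, $\kappa=4$ and $b(s-b)=2s-6$. The congruence leaves $b=6$ or
$(b,s)=(2,4)$, and neither gives a solution.

If $r=2$, then $h=0$, $\kappa$ is $3$ or $4$, and $\sigma$ is $\kappa$ or
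$s+\kappa$. If $\sigma=\kappa$, both entries are $2$ and $m=8$, which is
excluded. If $\sigma=s+\kappa$, the two entries $b,b'$ exceed $\kappa$ and
satisfy $b^2+b'^2=s^2+m$, that is,
$$2(b-\kappa)(b'-\kappa)=\kappa^2-m.$$
This gives $(18;6^8,5,4)$ and $(30;10^8,9,5)$.

If $r=3$, then $h=0$, $\kappa=4$, and $\sigma$ is $s+4$ or $2s+4$. Let $e_2$
be the second elementary symmetric function in three variables. When
$\sigma=s+4$, the equation $T=4s-6$ becomes $e_2(b_i-2)=1$. So the $b_i-2$ are
$1,1,0$, and the class is $(12;4^8,3,3,2)$. When $\sigma=2s+4$ it becomes
$e_2(s-b_i)=5$. So the $s-b_i$ are $1,1,2$, and the class is $(24;8^7,7,7,6)$.
\end{proof}

For $m=5$ or $6$, Inequality~\eqref{eq:Small} gives $a\leq 1$, and all such
classes appear in Theorem~\ref{thm:Smooth}. We have thus proved the ``only
if'' half of that theorem. For symplectic purposes we need a reduction which
preserves $K$. The treatment of negative degree below follows an argument of
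Chen~\cite{Chen} for symplectic spheres.

\begin{prop}
\label{prop:Cremona}
Let $A$ be a class of square $-m<0$ which contains a smooth sphere and has
$K\cdot A=m-2$. Suppose that $A$ is positive on a reduced class in $\cC$. Then
$A$ is Cremona equivalent to a reduced class, or to one of
\begin{equation}
\label{eq:Standard}
(1;1^{m+1}),\qquad (-c;-c-1,1^{m-2c-1})\quad(c\geq 0).
\end{equation}
\end{prop}

\begin{proof}
The condition $K\cdot A=m-2$ reads
\begin{equation}
\label{eq:Genus}
\sum b_i(b_i-1)=(a-1)(a-2).
\end{equation}
If $a=1$, every $b_i$ is $0$ or $1$, and we are done.

If $a\geq 2$, Lemma~\ref{lem:Adj} gives $\sum|b_i|\leq\sum b_i$, so all
$b_i\geq 0$. Order them and put $\beta=b_1+b_2+b_3$. By~\eqref{eq:Genus},
$\beta(\beta-3)/3\leq(a-1)(a-2)$, whence $\beta<2a$. If $A$ is not reduced,
the reflection therefore lowers its degree and keeps it positive. Repeating,
we reach a reduced class or one of degree one.

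Finally let $a=-c\leq 0$, and put $c_i=\max(-b_i,0)$. By~\eqref{eq:Genus},
$$\sum c_i(c_i+1)\leq(c+1)(c+2).$$
If some $c_i$ equals $c+1$, the other $b_i$ are $0$ or $1$, and we are done.
Suppose then that all $c_i\leq c$. Let $(\lambda;\delta_1,\dots,\delta_n)$ be
the given reduced class, so that $\sum c_i\delta_i>c\lambda$. Since
$\delta_1+\delta_2+\delta_3\leq\lambda$, we get $\sum c_i\geq 3c+1$. Since
$\sum\delta_i^2<\lambda^2$, we get $\sum c_i^2\geq c^2+1$. Both must be
equalities, so $c\geq 3$ and every positive $b_i$ equals $1$. But then
$\sum|b_i|-3c=m$, contradicting Lemma~\ref{lem:Adj}.
\end{proof}

The classes~\eqref{eq:Standard} contain smooth complex rational curves, for
suitable complex structures with canonical class $K$. Indeed, they come from
blowing up points on a line, or on the negative section of the Hirzebruch
surface $\mathbb{F}_{2c+1}$. The same is true of $(3t;t^9,2)$, which comes
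from blowing up the node of an irreducible fiber of a Halphen surface of index
$t$, see~\cite{CD}.

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
A class satisfying~\eqref{eq:Small} obeys the degree bound. So it suffices to
show that a reduced class of negative square is a Halphen class or has
$a\leq 3(\kappa+1)^2$. Note that $a\leq 3s+h$.

For $i>3$, let $c_i=b_i$ if $b_i\leq s/2$, and $c_i=b_i-s$ otherwise. Put
$U=\sum|c_i|$ and $j=\kappa-h\geq 1$. Then $T=\sum|c_i|(s-|c_i|)$ is at least
$sU/2$ and at least $sU-U^2$. As $T<sj$, we obtain
$$U<2j,\qquad s(U-j)<U^2.$$
If $U>j$, then $s<(j+1)^2$, because $U^2/(U-j)$ decreases for $j<U\leq 2j$.
The bound on $a$ follows. If $U\leq j$, then $\kappa+h-\sum c_i$ lies between
$2h$ and $2\kappa$, and it is divisible by $s$. If it is non-zero, then
$s\leq 2\kappa$ and $a\leq 7\kappa\leq 3(\kappa+1)^2$. If it is zero, then
$h=0$ and all $c_i\geq 0$. In that case~\eqref{eq:Noether} shows that exactly
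six entries after the third equal $s$, so the class is a Halphen class.

Now consider a Halphen class of negative square. If $b_i\leq 1$ for all
$i\geq 10$, then $\kappa=m$, and Lemma~\ref{lem:Adj} excludes a sphere in every
$X_{n'}$. Otherwise assume $b_{10}\geq 2$. The curve in the class $(3t;t^9,2)$
meets $E_{10}$ positively in two points. Add $b_{10}-2$ push-offs of $-E_{10}$
and $b_i$ push-offs of $-E_i$ for each $i>10$, and join the components by
tubes. The result is an immersed sphere whose double points are all negative.
Blowing up a negative double point removes it without changing the homology
class.
\end{proof}

\section{The seven spheres}

What remains of Theorems~\ref{thm:Smooth} and~\ref{thm:Symp} is a consequence
of the following:

\begin{theorem}
\label{thm:Seven}
Each sporadic class contains an embedded sphere which is symplectic for some
form with canonical class $K$.
\end{theorem}

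Indeed, an entry $1$ or $0$ is appended by blowing up a point on or off a
sphere. The classes of degree at most one in Theorem~\ref{thm:Smooth} are
represented by connected sums of lines and conics in the summands. This gives
Theorem~\ref{thm:Smooth}. The conditions in Theorem~\ref{thm:Symp} are clearly
necessary. If they hold, then by (B) and Proposition~\ref{prop:Cremona} we may
assume that $K_\omega=K$ and that $A$ is reduced or is one
of~\eqref{eq:Standard}. A reduced $A$ requires $n\geq 10$, so it is then listed
in Proposition~\ref{prop:List}. In all cases $A$ contains a symplectic sphere
for some form with canonical class $K$, and hence for $\omega$ by (B) and (C).

To prove Theorem~\ref{thm:Seven}, we apply Lemma~\ref{lem:Rational} to seven
configurations. As in Park's construction~\cite{Park}, they are made from
complex curves by smoothing some double points and blowing up the others. Here,
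however, the blow-down is again a rational surface.

\subsection{The configurations}

Write $\alpha_i=E_i-E_{i+1}$ and $L_I=H-\sum_{i\in I}E_i$. Each row of the
following table lists classes on a blow-up $Y_0$ of the plane at $l$ points.
{\small
$$\begin{array}{c|c|l|l|l}
 & l & R_1,\dots,R_{p-2} & S_0 & \text{components of } C_0\\ \hline
1&4&\alpha_1,\alpha_2,\alpha_3 & H & (2;1^4),\ (2;1^4),\ L_1,\ H\\
2&4&\alpha_1,\alpha_2,L_{124} & L_4 & (2;1^3),\ (2;1^3),\ L_1,\ L_4\\
3&3&\alpha_1,\alpha_2 & 2H & (2;1^3),\ (2;1^3),\ L_1\\
4&4&\alpha_1,L_{134} & (2;0,0,1,1) & (2;1^3),\ (2;1,1,0,1),\ L_1\\
5&8&L_{167},\alpha_1,\dots,\alpha_4 & (2;0^5,1,1) & (2;1^5),\ (3;1^7,2)\\
6&7&L_{167},\alpha_1,\dots,\alpha_4 & (2;1^6) & (3;1^5,0,2),\ L_6,\ H\\
7&8&L_{167},\alpha_1,\alpha_2,\alpha_3 & (5;2^6,1,1) & (2;1^5),\ L_{68},\ L_{78}
\end{array}$$
}
The roots in a row, meaning the classes of square $-2$ orthogonal to $K$, are
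the $R_j$, together with $(3;1^7,2)$ in row 5 and $S_0$ in row 6. We choose
$Y_0$ to be a weak del Pezzo surface whose $(-2)$-curves are exactly these.
We recall why this is possible; see~\cite{Dem} and \cite[Chapter~8]{Dol} for
these surfaces.

The listed roots are positive, and they form a base of the root lattice $\Phi$
which they span. The torsion of $K^\perp/\Phi$ is $\Z/2$ in row 5 and trivial
otherwise. So $\Phi$ is the kernel of a homomorphism from $K^\perp$ to the
Jacobian of a smooth cubic. Blow up points of the cubic, possibly infinitely
near, for which this homomorphism is the restriction map. The effective roots
are then the positive roots of $\Phi$, and the $(-2)$-curves are the simple
ones.

Every other class in the table is Cremona equivalent to $E_1$, $L_1$, $H$,
$(2;1,1)$ or $2H$, and is non-negative on the $(-2)$-curves. It is therefore a
$(-1)$-curve, or moves in a system without base points whose general member is
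a smooth rational curve. Choose distinct curves for all the entries. The
intersection numbers show that the $R_j$ form a chain and that $C_0$ is
connected. They also show that $S_0\cup C_0$ meets the chain only at one
transverse point of $C_0\cap R_1$.

Fix a K\"ahler form. Near each singular point of $S_0\cup C_0$, translate the
local branches by small generic constants, and cut off the translations. The
spheres stay symplectic, and now meet only in ordinary double points, near
which they are holomorphic. Smooth those double points of $C_0$ which
correspond to a spanning tree of its dual graph. This makes $C_0$ an immersed
symplectic sphere with $\nu$ nodes, where $\nu$ is its arithmetic genus. It
meets $S_0$ in $k=S_0\cdot C_0$ points.

Let $Y$ be a small blow-up at these $k+\nu$ points, with exceptional classes
$G_1,\dots,G_k$ and $D_1,\dots,D_\nu$, and put $G=\sum G_i$. The proper
transforms
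$$S=S_0-G,\qquad C=C_0-G-2\sum D_i$$
are disjoint embedded spheres, and with the $R_j$ they form a configuration.
In each row $C^2=-p-2$. The next table records the numbers involved, with
$m=-S^2$ and $n=l+k+\nu-(p-1)=b_2^-(X)$.
{\small
$$\begin{array}{c|c|l|c|c|c|l}
 & p & C_0 & k & \nu & (m,n) & 2K+S+C\\ \hline
1&5&(6;3,2^3)&6&4&(5,10)&L_1\\
2&5&(6;3,2,2,1)&5&5&(5,10)&L_1\\
3&4&(5;3,2,2)&10&1&(6,11)&L_1\\
4&4&(5;3,2,1,1)&8&2&(6,11)&L_1\\
5&7&(5;2^5,1,1,2)&8&0&(6,10)&H\\
6&7&(5;1^6,2)&4&5&(6,10)&H\\
7&6&(4;1^7,2)&5&2&(6,10)&(3;1^6,0,1)
\end{array}$$
}
The classes in the last column are nef on a general blow-up of the plane, so
they lie in the closure of $\cC$. Their values on $S,C,R_1,R_2,\dots$ are
$m-4,\,p-2,\,1,\,0,\dots$, so they are admissible.

For the second hypothesis of Lemma~\ref{lem:Rational}, take $\xi=C+G+Z$ with
$Z$ as follows.
{\small
$$\begin{array}{c|l|l|l|c}
 & Z & \xi\text{, up to order} & \xi\cdot(C,R_1,\dots) & (K+\Delta)\cdot\xi\\
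\hline
1&L_1-D_1&(7;4,3,2^6)&(0,2,0,0)&-4/5\\
2&L_1-D_1+E_4&(7;4,3,2^6)&(0,2,0,1)&-3/5\\
3&0&(5;3,2^3)&(4,1,0)&-5/2\\
4&0&(5;3,2^3,1,1)&(2,1,0)&-2\\
5&E_6&(5;2^6,1)&(0,2,0,0,0,0)&-4/7\\
6&E_1+\dots+E_5&(5;2^6,1)&(0,2,0,0,0,0)&-4/7\\
7&E_1+\dots+E_4&(4;2^3,1^3)&(1,2,0,0,0)&-5/6
\end{array}$$
}
In each row $\xi\cdot S\geq k>0$. Repeated reflection in the three largest
entries takes $\xi$ to $(3;2,1)$ in row 3, to $(2;1,1)$ in row 4, to $H$ in
row 7, and to $L_1$ in the other rows. These are nef on a general blow-up, so
$\xi$ is admissible.

By Lemma~\ref{lem:Rational} and (B), we may identify $X$ with $X_n$ so that
$K_X=K$ and the symplectic class is reduced. Moreover, every class Cremona
equivalent to $S$ has all $n$ entries at least $2$. This excludes the
classes~\eqref{eq:Standard} and any class with an entry $0$ or $1$.
Propositions~\ref{prop:Cremona} and~\ref{prop:List} now show that $S$ is
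Cremona equivalent to a sporadic class of square $-m$ with exactly $n$ entries.

\subsection{The homology classes}

It remains to see that the seven rows give the seven classes. For a sporadic
class $A$ with $n$ entries, let $\Lambda$ be the orthogonal complement of $K$
and $A$ in $H_2(X_n;\Z)$, with the sign of the form reversed. This is an even
positive definite lattice of rank $n-1$. The Gram determinant of $K$ and $A$ is
$-10$ when $(m,n)=(6,10)$, and $-4$ otherwise. There are no even unimodular
definite lattices of rank $9$ or $10$, so $\Lambda$ has determinant $10$ or $4$
accordingly.

Inspecting which of the roots $\alpha_i$ and $L_{123}$ are orthogonal to $A$,
we find the following. Here a root is called \emph{split} if it pairs evenly
with all of $\Lambda$.
$$\begin{array}{c|l|l}
(m,n)&A&\Lambda\\ \hline
(5,10)&(16;6,5^9)&\rD_9\\
&(18;6^8,5,4)&\rE_8\oplus\langle4\rangle\\ \hline
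(6,11)&(10;4,3^{10})&\rD_{10}\\
&(12;4^8,3,3,2)&\rE_8\oplus(\text{rank two})\\ \hline
(6,10)&(22;7^{10})&\rA_9\\
&(30;10^8,9,5)&\rE_8\oplus\langle10\rangle\\
&(24;8^7,7,7,6)&\text{contains $\rE_7$ and a split root}
\end{array}$$
The split root in the last line is $\alpha_8$, which is congruent to $A$ modulo
two. The lattices $\rD_{10}$, $\rA_9$ and $\rE_8\oplus\langle10\rangle$ have no
split roots.

For the sphere $S\subset X$ of a given row, let $\Lambda_0\subset H_2(Y;\Z)$
consist of the classes orthogonal to $K$, $S$ and the chain.
By~\eqref{eq:Index},
$$p\Lambda\subset\Lambda_0\subset\Lambda.$$
The differences $G_i-G_j$ span a copy of $\rA_{k-1}$ in $\Lambda_0$. When
$\nu\geq 2$, the differences $D_i-D_j$ span an orthogonal copy of
$\rA_{\nu-1}$.

In row 1, $\Lambda$ contains $\rA_5\oplus\rA_3$. This has rank eight and
determinant $24$, which is not a square, so it does not embed in $\rE_8$. All
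roots of $\rE_8\oplus\langle4\rangle$ lie in the first summand, so the class
is $(16;6,5^9)$.

In row 2, $\Lambda$ contains $\rA_4\oplus\rA_4$. The roots of $\rD_9$
orthogonal to an $\rA_4$ form a $\rD_4$, which contains no $\rA_4$. So the
class is $(18;6^8,5,4)$.

In row 3, $\Lambda$ contains $\rA_9$, an irreducible root lattice of rank nine.
So the class is $(10;4,3^{10})$.

In row 4, let $\rho=E_3-E_4$, a root of $\Lambda_0$. Modulo two,
$$S+\rho\equiv G\equiv C+R_2\equiv 4\Delta.$$
By~\eqref{eq:Parity} the root $\rho$ is split, so the class is
$(12;4^8,3,3,2)$.

In row 5, the classes $G_i-G_j$ and $E_6-E_7$ span a lattice
$M\cong\rA_7\oplus\rA_1$ in $\Lambda_0$, which is primitive in $H_2(Y;\Z)$. As
$7\Lambda\subset\Lambda_0$, the index of $M$ in $\Lambda\cap(M\otimes\Q)$ is
odd. Suppose that $\Lambda$ contains $\rE_7$. Then its root system has a
component $\rE_7$ or $\rE_8$, and this component contains $\rA_7$ for reasons
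of rank. In the first case $\rA_7$ has index two in $\rE_7$. In the second,
$\Lambda=\rE_8\oplus\langle10\rangle$ and $M$ has index four in $\rE_8$. Both
are impossible, so the class is $(22;7^{10})$.

In row 6, consider the element
$$w=E_1+\dots+E_5-E_6-G=2(E_1+\dots+E_5)+S-2H$$
of $\Lambda_0$, which has square $-10$. Any $v\in\Lambda_0$ is orthogonal to
$H=2K+S+C$ and has the same pairing with $E_1,\dots,E_5$. Hence $w\cdot v$ is
divisible by $10$. Since $7\Lambda\subset\Lambda_0$, this holds for all
$v\in\Lambda$. Thus $w$ splits off with unimodular complement, and
$\Lambda=\rE_8\oplus\langle10\rangle$. So the class is $(30;10^8,9,5)$.

In row 7, let $\rho=L_{568}$, a root of $\Lambda_0$. Modulo two,
$$S+\rho\equiv E_5+E_6+E_7+G\equiv C+R_2+R_4\equiv 6\Delta.$$
By~\eqref{eq:Parity} the root $\rho$ is split, so the class is
$(24;8^7,7,7,6)$. This completes the proof of Theorem~\ref{thm:Seven}.

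\begin{thebibliography}{99}

\bibitem{CD} S.~Cantat and I.~Dolgachev, \emph{Rational surfaces with a large
group of automorphisms}, J. Amer. Math. Soc. 25 (2012).

\bibitem{Chen} W.~Chen, \emph{On a class of symplectic 4-orbifolds with
vanishing canonical class}, J. G\"okova Geom. Topol. 14 (2020).

\bibitem{Dem} M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, Lecture Notes in
Math. 777, Springer, 1980.

\bibitem{Dol} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem{DLW} J.~G. Dorfmeister, T.-J. Li and W.~Wu, \emph{Stability and
existence of surfaces in symplectic 4-manifolds with $b^+=1$}, J. Reine Angew.
Math. 742 (2018); numbering as in arXiv:1407.1089.

\bibitem{FSthom} R.~Fintushel and R.~J. Stern, \emph{Immersed spheres in
4-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).

\bibitem{FSblow} R.~Fintushel and R.~J. Stern, \emph{Rational blowdowns of
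smooth 4-manifolds}, J. Differential Geom. 46 (1997).

\bibitem{Iitaka} S.~Iitaka, \emph{Birational geometry of plane curves}, Tokyo
J. Math. 22 (1999).

\bibitem{KK} Y.~Karshon and L.~Kessler, \emph{Distinguishing symplectic blowups
of the complex projective plane}, J. Symplectic Geom. 15 (2017).

\bibitem{KerMil} M.~Kervaire and J.~Milnor, \emph{On 2-spheres in 4-manifolds},
Proc. Nat. Acad. Sci. U.S.A. 47 (1961).

\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{The genus of embedded
surfaces in the projective plane}, Math. Res. Lett. 1 (1994).

\bibitem{Kuga} K.~Kuga, \emph{Representing homology classes of
$S^2\times S^2$}, Topology 23 (1984).

\bibitem{KumarMurthy} N.~Mohan Kumar and M.~P. Murthy, \emph{Curves with
negative self intersection on rational surfaces}, J. Math. Kyoto Univ. 22
(1983).

\bibitem{LiLi} B.-H. Li and T.-J. Li, \emph{Symplectic genus, minimal genus and
diffeomorphisms}, Asian J. Math. 6 (2002).

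\bibitem{LiLiNeg} B.-H. Li and T.-J. Li, \emph{Smooth minimal genera for small
negative classes in $\CP\# n\mCP$ with $n\leq 9$}, Topology Appl. 132 (2003).

\bibitem{LiLiuWall} T.-J. Li and A.-K. Liu, \emph{General wall crossing
formula}, Math. Res. Lett. 2 (1995).

\bibitem{LiLiu} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic
canonical class, surface cone and symplectic cone of 4-manifolds with
$b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing
formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

\bibitem{Matsuda} O.~Matsuda, \emph{On numerical types of algebraic curves on
rational surfaces}, Tokyo J. Math. 24 (2001).

\bibitem{OSthom} P.~Ozsv\'ath and Z.~Szab\'o, \emph{The symplectic Thom
conjecture}, Ann. of Math. 151 (2000).

\bibitem{OSpark} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On Park's exotic smooth
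four-manifolds}, arXiv:math/0411218.

\bibitem{Park} J.~Park, \emph{Simply connected symplectic 4-manifolds with
$b_2^+=1$ and $c_1^2=2$}, Invent. Math. 159 (2005).

\bibitem{Sym} M.~Symington, \emph{Symplectic rational blowdowns},
J. Differential Geom. 50 (1998).

\bibitem{Wall} C.~T.~C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London
Math. Soc. 39 (1964).

\end{thebibliography}

\end{document}
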